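\documentclass[amsmath,amssymb,floatfix,prl]{revtex4}

\begin{document}

\title{Survival of the first-order transition under momentum-changing spin-flip scattering in BCS superconductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scattering by magnetic impurities is added to a BCS Hamiltonian with a uniform spin-flip potential $V$. For isotropic impurities, the first-order line of this model is known to disappear at a threshold scattering rate. We prove, within the self-consistent $t$-matrix theory, that there is no threshold when the impurity moments are perpendicular to the axis defined by $V$. For every impurity strength, and every concentration that allows superconductivity, the low-temperature transition is of first order, and at $T=0$ the gap jumps by at least the critical value of $V$. For weak scatterers of any anisotropy we obtain an exact criterion for the order of the transition near the Abrikosov--Gor'kov point, together with the tricritical line. If $\lambda$ is the ratio of the triplet and singlet relaxation rates, a threshold exists if and only if $\lambda>0$. For small $\lambda$ it lies below the Abrikosov--Gor'kov rate by the fraction $\lambda\ln(1/\lambda)/(11+\sqrt{131})$.

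\textbf{PACS numbers}: 74.20.Fg; 74.25.Dw; 74.62.En
\end{abstract}

\maketitle

\section{Introduction}

Magnetic impurities act on a singlet superconductor in two ways. Their mean exchange field splits the Fermi surface, and their random field scatters electrons and breaks pairs. Abrikosov and Gor'kov (AG) showed that the second effect destroys superconductivity when the pair-breaking rate $\Gamma$ reaches $\Delta_0/2$, where $\Delta_0$ is the gap of the pure ground state \cite{ag}. Rodriguez Salmon, Padilha and Din\'ola Neto kept only a spin-flip amplitude $V$ with ${\bf k}={\bf k}'$, and found numerically a first-order line ending at a tricritical point \cite{source}. They asked whether this line remains for scattering with ${\bf k}\neq{\bf k}'$, which they call inelastic.

After a spin rotation, their model is the Zeeman model of Sarma \cite{sarma} and of Maki and Tsuneto \cite{mt}, whose tricritical point lies at $T\simeq0.56\,T_c$. For the clean system with general pair potentials, a first-order transition was recently proved by Lemm and Roos \cite{lr}. Scattering was included by Fulde and Maki \cite{fm} and by Bruno and Schwartz \cite{bs}. Numerical solutions for isotropic spin-flip or spin-orbit scattering show a threshold rate above which the transition is continuous \cite{bs,heikkila}. M\"ockli, Haim and Khodas treated anisotropic moments through the linearized gap equation \cite{mockli}, which does not decide the order of the transition. Here we show that the existence of a threshold depends on the anisotropy, and we find the precise condition. The results concern the global minimum of the free energy and use no numerical solution.

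The Hamiltonian is
\begin{align}
{\cal H}={}&\sum_{{\bf k},\alpha}E_{\bf k}\hat C^\dagger_{{\bf k}\alpha}\hat C_{{\bf k}\alpha}
-U\sum_{{\bf k},{\bf k}'}\hat C^\dagger_{{\bf k}'\uparrow}\hat C^\dagger_{-{\bf k}'\downarrow}\hat C_{-{\bf k}\downarrow}\hat C_{{\bf k}\uparrow}
+V\sum_{{\bf k},\alpha}\hat C^\dagger_{{\bf k}\alpha}\hat C_{{\bf k},-\alpha}\nonumber\\
&+J\sum_j\sum_{{\bf k},{\bf k}',\alpha,\alpha'}e^{i({\bf k}'-{\bf k})\cdot{\bf R}_j}\,({\bf e}_j\cdot\boldsymbol\sigma)_{\alpha\alpha'}\,\hat C^\dagger_{{\bf k}\alpha}\hat C_{{\bf k}'\alpha'} .
\end{align}
The first line is the model of Ref.~\cite{source}, and its last term is a field $V\ge0$ along $x$. The second line describes frozen moments at random positions, whose directions ${\bf e}_j$ and $-{\bf e}_j$ are equally likely. The $x$ components give a longitudinal rate $\Gamma_\parallel$. The perpendicular components give a transverse rate $\Gamma_\perp$. A purely transverse example is ${\bf e}_j=\pm\hat{\bf y}$, for which the impurity spin-flip amplitudes are in quadrature with $V$. We also allow a spin-orbit rate $\Gamma_{so}$, and define
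\begin{equation}
\Gamma=\Gamma_\parallel+\Gamma_\perp,\qquad \Gamma_t=\Gamma_\parallel+\Gamma_{so},\qquad \epsilon=\ln\frac{\Delta_0}{2\Gamma}.
\end{equation}
Throughout, $0<\Gamma<\Delta_0/2$, so $\epsilon>0$ measures the distance from the AG point.

We use the standard weak-coupling theory with a uniform real gap $\Delta$, and all statements below are theorems about that theory. Longitudinal and spin-orbit scattering are treated in the self-consistent Born approximation. Transverse impurities may have any strength $u=\pi\rho J$, where $\rho$ is the density of states, and are treated with the self-consistent $t$ matrix \cite{shiba}. We put $\kappa=4u^2/(1+u^2)^2\in[0,1]$, so the Born limit is $\kappa=0$.

Let $\sigma=\pm$ be the spin along $x$ and let $\omega>0$ be a Matsubara frequency. In Nambu space the mean-field Hamiltonian is $E_{\bf k}\hat\tau_3+\sigma V+\Delta\hat\tau_1$. The Green function integrated over $E_{\bf k}$ is diagonal in $\sigma$ and $\hat\tau_1$, with entries $-i\pi\rho z_\sigma^{\pm1}$ and ${\rm Re}\,z_\sigma>0$. Dyson's equation reads
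\begin{gather}
z_\sigma^2=\frac{P_\sigma(z_+^{-1},z_-^{-1};-\Delta)}{P_\sigma(z_+,z_-;\Delta)},\label{dyson}\\
P_\sigma(z_+,z_-;\Delta)=\omega+i\sigma V-i\Delta+\frac{\Gamma_\parallel}{2}z_\sigma+\frac{\Gamma_\perp}{2}\frac{(1+u^2)^2}{z_{-\sigma}^{-1}+u^2z_\sigma}+\frac{\Gamma_{so}}{2}z_{-\sigma}^{-1}.\nonumber
\end{gather}
The last three terms are the self-energies. The transverse one is the geometric series of scatterings that alternate between the two spin directions.

We separate the singlet and triplet amplitudes, as in Ref.~\cite{if}, by writing
\[
z_\pm=e^{i\theta\pm\varphi},\qquad s=\sin\theta,\quad c=\cos\theta>0,\quad S=\sinh\varphi,\quad C=\cosh\varphi .
\]
The real and imaginary parts of Eq.~(\ref{dyson}), cleared of denominators, are then the stationarity conditions of
\begin{gather}
L(s,S)=2\omega-2C(\omega c+\Delta s)+2VsS+W(s^2)-\Gamma_tS^2+2\Gamma_\parallel s^2S^2,\label{L}\\
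W(y)=\Gamma_\parallel y-\frac{\Gamma_\perp}{\kappa}\ln(1-\kappa y).\nonumber
\end{gather}
This is a functional of Eilenberger type \cite{eilenberger}. It shows that $\Gamma$ damps the singlet amplitude $s$, while $\Gamma_t$ damps the odd-frequency triplet amplitude $S$. Explicitly, the conditions are
\begin{gather}
\Delta C-VS=s\left[\omega C/c+W'(s^2)+2\Gamma_\parallel S^2\right],\label{st1}\\
\tfrac12\partial_SL=Vs-(\omega c+\Delta s)S/C-\Gamma_tS+2\Gamma_\parallel s^2S=0.\label{st2}
\end{gather}

\medskip\noindent{\bf Lemma 1.} {\it Eq.~(\ref{dyson}) has exactly one solution with ${\rm Re}\,z_\pm>0$. It is the only stationary point of $L$ with $|s|<1$ and $S$ real, and the value of $L$ there is}
\begin{equation}
L_\omega=\max_S\min_{|s|<1}L(s,S).\label{maxmin}
\end{equation}
{\it If $\Delta,V>0$, then $s,S>0$.}

\noindent{\it Proof.} Uniqueness follows from a holomorphic contraction argument, an idea used for Dyson equations in Ref.~\cite{helton}. Give the right half-plane $\mathbb H$ its hyperbolic distance, and give $\mathbb H^2$ the maximum of the two distances. The maps $P_\sigma-\omega$ and $(P,\tilde P)\mapsto\sqrt{\tilde P/P}$ send $\mathbb H^2$ holomorphically into $\mathbb H$, so by the Schwarz--Pick lemma they do not increase distances. Inversion is an isometry, and adding $\omega$ strictly decreases every nonzero distance. Hence Eq.~(\ref{dyson}) has at most one solution.

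The function $L$ is strictly convex in $s$ and has an interior minimum. This minimum is at most $L(0,S)$, which tends to $-\infty$ as $|S|\to\infty$. So the maximum in Eq.~(\ref{maxmin}) is attained, and it gives the solution.

The minimum over $s$ depends on the sign of $S$ only through $|\Delta C-VS|$, and decreases with that quantity. Thus $S\ge0$. Suppose $\Delta,V>0$ and $s\le0$. Then Eq.~(\ref{st1}) gives $S>0$ and $V-\Delta S/C\ge V-\Delta C/S\ge2\Gamma_\parallel|s|S$. This makes $\partial_SL$ negative, which is impossible. So $s>0$, and Eq.~(\ref{st2}) excludes $S=0$. $\square$

\medskip
Write $\langle f\rangle=2\pi T\sum_{\omega>0}f(\omega)$, which means $\int_0^\infty f\,d\omega$ at $T=0$, and put
\[
m=\omega+\Gamma,\qquad v=\omega+\Gamma_t,\qquad Q=mv+V^2 .
\]
Since $\partial_\Delta L_\omega=-2sC$, integration of the gap equation gives the free energy relative to the normal state, in units of $\rho$:
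\begin{equation}
F(\Delta,V)=a_0\Delta^2+\Big\langle L_\omega+\frac{\Delta^2}{m}\Big\rangle,\qquad
a_0=-\epsilon+\psi\Big(\frac12+\frac{\Gamma}{2\pi T}\Big)-\ln\frac{\Gamma}{2\pi T}.\label{F}
\end{equation}
Here $\psi$ is the digamma function. The coefficient $a_0$ increases with $T$, equals $-\epsilon+\pi^2T^2/6\Gamma^2+O(T^4)$ at low $T$, and vanishes at the AG temperature $T_c$. Each summand is nonnegative, as the choice $S=0$ in Eq.~(\ref{maxmin}) shows, and is $O(\omega^{-2})$.

For $V>0$ the Hessian of $L$ at $\Delta=0$ is nondegenerate for all $\omega\geq0$, because $Q\ge V^2$. To first order in $\Delta$, $s=\Delta v/Q$ and $S=\Delta V/Q$. Inserting these in the quadratic and quartic terms of $L$ gives $F=a\Delta^2+b\Delta^4+O(\Delta^6)$, with
\begin{gather}
a=a_0+\Big\langle\frac{V^2}{mQ}\Big\rangle,\qquad b=\langle b_\omega\rangle,\label{a}\\
Q^4b_\omega=\frac\omega4(v^2+V^2)^2-V^2vQ+2\Gamma_\parallel V^2v^2+\frac\kappa2\Gamma_\perp v^4.\label{b}
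\end{gather}
The coefficient $a$ agrees with Eq.~(21) of Ref.~\cite{mockli} in the inversion-symmetric case. For $T<T_c$ it increases with $V$ and has a single zero $V_2(T)$, where the normal state loses its stability. The equilibrium gap, however, is the absolute minimum of $F$. In the next section we apply this criterion.

\section{The phase diagram}

We first check that the frontier is well defined. For $V=0$ we have $S=0$, and $\Delta/s=\omega/c+W'(s^2)$ increases with $\Delta$. So $F(\Delta,0)$ is convex in $\Delta^2$, and $F(\Delta,0)/\Delta^2$ increases. This ratio tends to infinity because $L_\omega\ge-2\Delta$.

By Lemma 1, $\partial_VL_\omega=2sS>0$. Hence $F$ increases strictly with $V$, and all minimizers lie in a bounded interval independent of $V$. For $V>\Delta$, the choice $S/C=\Delta/V$ gives $L_\omega\ge-v\Delta^2/(V^2-\Delta^2)$. Since $\langle1/m\rangle$ diverges, the state is normal for large $V$. Thus, for each $T<T_c$, there is one value $V_c\ge V_2$ such that the system is superconducting for $V<V_c$ and normal for $V>V_c$.

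The transition is of first order if some $\Delta>0$ coexists with the normal state at $V_c$. The slope $\partial_VF$, and hence the spin polarization, then jumps. If $F(\Delta,V_2)>0$ for all $\Delta>0$, then $V_c=V_2$ and the gap vanishes continuously. If $F(\Delta,V_2)<0$ somewhere, then $V_c>V_2$. In that case $a>0$ near $V_c$, so the minimizers stay away from zero and accumulate at a coexisting state. Therefore
\begin{equation}
\text{the transition is of first order}\iff F(\Delta,V_2)\le0\ \text{ for some }\Delta>0.\label{crit}
\end{equation}
In particular, $b<0$ at $V_2$ is sufficient.

The next step is the ground state for transverse scattering.

\medskip\noindent{\bf Theorem 1.} {\it Let $\Gamma_t=0$, $0<\Gamma<\Delta_0/2$ and $0\le\kappa\le1$.

(i) At $T=0$, $F$ is a strictly concave function of $\Delta^2$ on $0\le\Delta\le V$. So there is no stable or metastable state with $0<\Delta<V$.

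(ii) At $T=0$ the transition is of first order, $V_c>V_2$, and the gap jumps to zero from a value at least $V_c$.

(iii) The transition is of first order on an interval $0\le T<T_1$ with $T_1>0$.}

\noindent{\it Proof.} Let $0<\Delta<V$. The idea is to integrate over the ratio $k=s/S$ instead of $\omega$. Put
\[
w(y)=(1-y)W'(y)=\Gamma\,\frac{1-y}{1-\kappa y},\qquad\text{so that}\qquad 0\le-w'(y)\le\frac{w(y)}{1-y}.
\]
Eqs.~(\ref{st1}) and (\ref{st2}) are equivalent to
\begin{equation}
\omega=\frac sc\Big(\frac{VC}{S}-\Delta\Big),\qquad
\Delta=f_k(S)\equiv\frac SC\left[V(1+k^2)+k\,w(k^2S^2)\right].\label{param}
\end{equation}

We claim that $f_k'(S)>0$ wherever $f_k(S)\le V$. Let $d=C-S\in(0,1)$ and $\eta=s^2/S$. The inequality $f_k\le V$ says that $sw\le V(d-\eta)$. It implies $s^2\le Sd=(1-d^2)/2$, so $c^2>1/2$. Since $Cd=(1+d^2)/2<1$, it also implies
\[
2ks^2|w'|C^2\le\frac{2\eta\,sw\,C^2}{c^2}\le\frac{2V\eta(d-\eta)C^2}{c^2}\le\frac{V(Cd)^2}{2c^2}<V .
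\]
Therefore
\[
\frac{Sf_k'}{f_k}=\frac1{C^2}-\frac{2ks^2|w'|}{V(1+k^2)+kw}>0,
\]
which proves the claim.

Now $f_k(0)=0$, and $f_k>V$ once $s^2\ge1/2$. So for every $k>0$ Eq.~(\ref{param}) has exactly one solution $S(k,\Delta)$, which is smooth and strictly increasing in $\Delta$. It satisfies $S/C\le\Delta/[V(1+k^2)]$. Hence $s\to0$ and $\omega\to0$ as $k\to0$, while $s\to0$ and $\omega/(Vk)\to1$ as $k\to\infty$. The map $k\mapsto\omega>0$ is continuous, and it is injective by Lemma 1. It is therefore an increasing bijection of $(0,\infty)$.

At fixed $\Delta$, use $d(s/c)=ds/c^3$ and $d(C/S)=-dS/(CS^2)$ to obtain
\begin{equation}
sC\,d\omega-V\frac sc\,dk=\frac{s}{c^3}\Big[V\frac{S^2+s^2}{S}-\Delta C\Big]ds=-\frac{s^2W'(s^2)}{c}\,ds .
\end{equation}
The right side is an exact differential. Its integral vanishes, because $s\to0$ at both ends. Thus
\begin{gather}
\frac{\partial F}{\partial\Delta^2}=-\epsilon+\lim_{\Omega\to\infty}\Big[\ln\frac\Omega\Gamma-\int_0^{\Omega/V}\chi\,dk\Big],\\
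\chi=\frac{Vs}{c\Delta}=\frac{VkC}{c\,[V(1+k^2)+k\,w(s^2)]}.\nonumber
\end{gather}
We could replace the upper limit $k(\Omega)$ by $\Omega/V$ because their ratio tends to one and $\chi\sim1/k$.

When $\Delta$ grows at fixed $k$, $C$ increases, $c$ decreases, and $w$ does not increase. So $\chi$ increases strictly for every $k$, which proves (i).

At $V_2$ the initial slope $a$ is zero, so (i) gives $F<0$ for $0<\Delta\le V_2$. Hence $V_c>V_2$, and by (i) the coexisting gap is at least $V_c$. This proves (ii).

For (iii), choose $V_0$ between $V_2(0)$ and $V_c(0)$. At $T=0$ we have $a(V_0)>0$, and $F(\Delta_1,V_0)<0$ for some $\Delta_1$. The frequency sums are Riemann sums of bounded continuous functions with $O(\omega^{-2})$ tails, so both inequalities persist for small $T$. Then $V_2(T)<V_0<V_c(T)$. $\square$

\medskip
The proof uses only the two inequalities for $w'$, so it also covers mixtures of transverse impurities of different strengths. Part (i) extends Sarma's instability of the clean branch $\Delta<V$ \cite{sarma} to arbitrary transverse scattering.

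The quartic coefficient shows the mechanism. For $\Gamma_t=0$ put $D=Q/\omega=\Gamma+\omega+V^2/\omega$. Then
\[
b_\omega=\frac1{D^3}-\frac{(D-\Gamma)(3D+\Gamma)}{4\omega D^4}+\frac{\kappa\Gamma}{2D^4}.
\]
With $\omega=Ve^t$, $D$ is even in $t$, and the even part of $\omega$ is $(D-\Gamma)/2$. So at $T=0$
\begin{equation}
b=-\frac14\int_{-\infty}^\infty\frac{(D-\Gamma)[D+(1-\kappa)\Gamma]}{D^4}\,dt<0.\label{bneg}
\end{equation}
For $\kappa=0$ this tends to $-5/(12\Gamma^2)$ as $V\to0$, although the AG value at $V=0$ is $+1/(24\Gamma^2)$. The discontinuity comes from the undamped triplet amplitude at frequencies $\omega\sim V^2/\Gamma$. Odd-frequency pairs are known to lower $b$ \cite{sato}. Here their effect survives as $V\to0$, much as soft modes make the ferromagnetic quantum transition discontinuous \cite{bkv}.

We now turn to finite temperatures and arbitrary $\Gamma_t$. From here on $\kappa=0$. Near the AG point the relevant energy scale is
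\begin{equation}
\mu=\frac{\Gamma\epsilon}{\ln(1/\epsilon)},
\end{equation}
and the phase diagram is governed by the function
\begin{equation}
B(\tau,\gamma)=2\pi\tau\sum_{\ell\ge0}\beta\big((2\ell+1)\pi\tau\big),\qquad
\beta(\omega)=\frac{\xi-1}{\xi^3}-\frac{\omega}{4\xi^4},\quad \xi=\omega+\gamma+1 .
\end{equation}
At $\tau=0$ the sum is an integral. $B$ is continuous and tends to zero as $\tau+\gamma\to\infty$, where we set $B=0$.

\medskip\noindent{\bf Lemma 2.} {\it $B>1/24$ for $\pi\tau+\gamma\le8$, and $B$ decreases strictly in each variable for $\pi\tau+\gamma\ge8$. Hence $B>1/24$ exactly when $\gamma<\gamma^*$ and $\tau<\tau^*(\gamma)$, where $\tau^*$ is a continuous decreasing function and}
\[
\gamma^*=11+\sqrt{131}\simeq22.4 .
\]

\noindent{\it Proof.} We have $\beta\ge\frac34(\xi-1)/\xi^3$, and this bound decreases for $\xi\ge3/2$. If $\pi\tau+\gamma\le8$, some summation point has $3/2\le\xi\le9$. Then $B\ge\frac34\int_9^\infty(\xi-1)\xi^{-3}d\xi=17/216>1/24$.

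Now let $\pi\tau+\gamma\ge8$, so that $\xi\ge9$, and put $g=\gamma+1$. First, $\partial_\gamma\beta=-2\xi^{-3}+3\xi^{-4}+\omega\xi^{-5}<0$. For the dependence on $\tau$, write $\beta=\xi^{-2}-\frac54\xi^{-3}+\frac g4\xi^{-4}$. If $g\le3$, then
\[
\partial_\omega(\omega\beta)=-\xi^{-2}+(2g+\tfrac52)\xi^{-3}-\tfrac92g\,\xi^{-4}+g^2\xi^{-5}<0,
\]
so every term of $B$ decreases with $\tau$. If $g\ge3$, use
\[
B=\int_0^\infty e^{-gt}\,t\Big(1-\frac{5t}8+\frac{gt^2}{24}\Big)\frac{\pi\tau}{\sinh\pi\tau t}\,dt .
\]
The bracket is positive and the last factor decreases with $\tau$. Finally, $B(0,\gamma)=1/g-13/(24g^2)$ equals $1/24$ at $g=12+\sqrt{131}$. $\square$

\medskip
With $p=2\pi\tau$, expansion of the sum in $1/p$ gives $B(\tau,0)=4.9348/p-27.35/p^2+113.6/p^3-\dots$, so $\tau^*(0)\simeq17.96$.

\medskip\noindent{\bf Theorem 2.} {\it Let $\kappa=0$.

(i) There is an absolute constant $\epsilon_0>0$ such that, for $\epsilon<\epsilon_0$, all $\Gamma_\parallel\le\Gamma$, all $\Gamma_{so}$ and all $T<T_c$, the transition is of first order if and only if $b<0$ at $V_2$.

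(ii) If $\epsilon\to0$ and $(T/\mu,\Gamma_t/\mu)\to(\tau,\gamma)\in[0,\infty]^2$, then at $V_2$}
\begin{equation}
\Gamma^2b\to\frac1{24}-B(\tau,\gamma).\label{blim}
\end{equation}
{\it If $\tau$ and $\gamma$ are finite, then $V_2^2/(\mu\Gamma)\to1$.

(iii) If $\epsilon\to0$ and $\Gamma_t/\mu\to\gamma<\gamma^*$, the frontier eventually has a tricritical point. Every such point satisfies $T^*/\mu\to\tau^*(\gamma)$.}

\medskip
A positive $b$ does not by itself exclude a second minimum far from $\Delta=0$, so part (i) needs a global bound. We set $\Gamma=1$ and write $x=\Delta^2$, $N=Q+x$ and $v_1=\pi T+\Gamma_t$. Comparison with an integral gives
\begin{equation}
\langle V^2/Q^2\rangle\le\langle V^2/v^2\rangle\le3V^2/v_1,\qquad\langle1/m^2\rangle\le1.\label{sums}
\end{equation}

\medskip\noindent{\bf Lemma 3.} {\it If $V^2\le v_1/8$, then for all $x\geq0$}
\begin{equation}
F\ge ax+bx^2+x^3\Big(\Big\langle\frac{V^2}{2mQ^2N}\Big\rangle-4\Big).\label{lower}
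\end{equation}

\noindent{\it Proof.} Take $S=V\Delta/N$ in Eq.~(\ref{maxmin}). Put $q=V^2/Q\le1/9$, $r=x/N$ and $y_0=V^2x/Q^2$. Then
\[
y\equiv S^2=y_0(1-r)^2=qr(1-r).
\]
Also put $\tilde\Delta=\Delta C-VS=\Delta(C-V^2/N)$, $A=1+\omega C+2\Gamma_\parallel y$ and $s_0=\tilde\Delta/A$.

Since $2(1-c)\ge s^2+s^4/4$,
\[
L\ge-vy+\omega(C-1)^2+As^2-2\tilde\Delta s+\omega s^4/4 .
\]
Use $s^4\ge2s_0^2s^2-s_0^4$ and minimize over $s$. With $(1+t)^{-1}\le1-t+t^2$ for $t\ge0$, and $\omega\le A$, the last three terms are at least $-\tilde\Delta^2/A+\omega(s_0^4-s_0^6)/4$. Inserting the value of $S$ gives
\begin{gather}
L_\omega+\frac xm\ge\frac{V^2x}{mN}+I_1+I_2+I_3+I_4-\frac{\omega s_0^6}4,\label{split}\\
I_1=\omega(C-1)^2,\quad I_2=\frac{2V^2x(C-1)}{mN},\quad I_3=\frac{\tilde\Delta^2(A-m)}{mA},\quad I_4=\frac{\omega s_0^4}4 .\nonumber
\end{gather}
The first term on the right is exactly
\[
\frac{V^2x}{mN}=\frac{V^2x}{mQ}-\frac{V^2x^2}{mQ^2}+G,\qquad G=\frac{V^2x^2r}{mQ^2}=\frac{V^2x^3}{mQ^2N}.
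\]
For the others we use $C-1\ge\frac12y_0(1-r)^2(1-r/36)$, $\tilde\Delta^2\ge x(1-q)^2$, $A\le m(1+2y)$ and $y\le r/9$. They give
\begin{align*}
I_1&\ge\frac{\omega y_0^2}{4}\,(1-4.1r), &
I_2&\ge\frac{V^2xy_0}{mQ}\,(1-3.1r),\\
I_3&\ge\frac{x(1-q)^2(\omega/2+2\Gamma_\parallel)y_0}{m^2}\,(1-3r), &
I_4&\ge\frac{\omega x^2(1-q)^4}{4m^4}\,(1-8y).
\end{align*}
Since $1-q=mv/Q$, the four prefactors and $-V^2x^2/(mQ^2)$ add up to exactly $b_\omega x^2$.

It remains to bound the losses. Because $\omega m\le Q$, those in $I_1$ and $I_2$ total at most $(4.1/4+3.1)\,qG\le G/2$. Because $\omega/2+2\Gamma_\parallel\le2v\le2Q$ and $r\le x/Q$, the loss in $I_3$ is at most $6V^2x^3/Q^2$. The loss in $I_4$ is at most $2V^2x^3/Q^2$. Finally, $C^2\le37/36$ gives $\omega s_0^6/4\le x^3/m^2$. Summing over $\omega$ and using Eq.~(\ref{sums}) gives Eq.~(\ref{lower}), since $8\cdot\frac38+1=4$. $\square$

\medskip\noindent{\it Proof of Theorem 2.} Consider any sequence of parameters with $\epsilon\to0$, and let $V=V_2$. The condition $a=0$ gives
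\begin{equation}
T=O(\sqrt\epsilon),\qquad\langle V^2/(mQ)\rangle\le\epsilon.\label{small}
\end{equation}
Write Eq.~(\ref{b}) as
\[
b_\omega=\frac{\omega(1-q)^4}{4m^4}+\Big(\frac\omega2+2\Gamma_\parallel\Big)\frac{V^2v^2}{Q^4}-h_\omega,\qquad
h_\omega=\frac{V^2v}{Q^3}-\frac{\omega V^4}{4Q^4}.
\]
The first term differs from $\omega/(4m^4)$ by at most $V^2/(mQ)$, and the second is at most $2V^2/(mQ)$. Since $\langle\omega/(4m^4)\rangle\to1/24$, Eq.~(\ref{small}) gives
\begin{equation}
b=\frac1{24}-\langle h_\omega\rangle+o(1),\qquad|h_\omega|\le\frac{V^2}{Q^2}\le\frac{V^2}{(\omega+V^2)^2}.
\end{equation}
After passing to a subsequence, one of two cases holds.

{\it Case A: $V^2/v_1\to0$.} By Eq.~(\ref{sums}), $b\to1/24$.

{\it Case B: $(T/V^2,\Gamma_t/V^2)$ tends to a finite limit $(\tau,\gamma)$.} Here $Q\le m[\omega+O(V^2)]$, so Eq.~(\ref{small}) forces $V\to0$. Rescaling $\omega$ by $V^2$ and using dominated convergence gives $\langle h_\omega\rangle\to B(\tau,\gamma)$.

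To identify the scale, note that whenever $V\to0$ and $T,\Gamma_t=O(V^2)$,
\begin{equation}
a=-\epsilon+V^2\ln(1/V^2)+O(V^2).\label{log}
\end{equation}
Indeed, $1/(mQ)$ differs from $1/[m^2(\omega+V^2)]$ by $O(V^2)/(\omega+V^2)^2$, whose sum is bounded. The sum of $1/[m^2(\omega+V^2)]$ is $\ln(1/V^2)+O(1)$.

In Case B, Eq.~(\ref{log}) gives $V_2^2\sim\mu$, so $T,\Gamma_t=O(\mu)$. Conversely, let $T,\Gamma_t=O(\mu)$. Eq.~(\ref{log}) at $V^2=(1\pm\delta)\mu$, for any fixed $0<\delta<1$, shows that $V_2^2\sim\mu$, which excludes Case A. This proves (ii).

For (i), we already know that $b<0$ implies a first-order transition. If the converse failed for arbitrarily small $\epsilon$, Eq.~(\ref{crit}) would give a sequence with $b\ge0$ and $F(\Delta,V_2)\le0$ for some $\Delta>0$. We show that $F>0$ eventually.

Lemma 3 at $V=0$ gives $F(\Delta,0)/x\ge-\epsilon+[1/24-o(1)]x-4x^2$, which is positive at $x=30\epsilon$. Since $F(\Delta,0)/x$ increases with $x$ and $F$ increases with $V$,
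\begin{equation}
F(\Delta,V)>0\qquad\text{for all }V\text{ and all }x\ge30\epsilon.\label{large}
\end{equation}

Now let $0<x\le30\epsilon$. In Case A, Lemma 3 gives $F\ge x^2(b-4x)>0$.

In Case B, $b\ge0$ implies $B(\tau,\gamma)\le1/24$. By Lemma 2, $\pi\tau+\gamma>8$, so Lemma 3 applies. The frequencies $\omega\le\pi T+V^2$ carry a total weight of at least $V^2$, and for them $m\le2$ and $Q=O(V^2)$. Thus, for some constant $K>0$,
\[
\Big\langle\frac{V^2}{2mQ^2N}\Big\rangle\ge\frac{K}{V^2+30\epsilon}\to\infty .
\]
Eq.~(\ref{lower}) gives $F>0$ again, which proves (i).

For (iii), $b$ is continuous along the curve $V_2(T)$. By (ii) and Lemma 2, it is negative at $T=0$ and positive when $T$ is a large multiple of $\mu$. So it vanishes at some $T^*$, and Eq.~(\ref{blim}) forces $T^*/\mu\to\tau^*(\gamma)$ at every zero. The last bound shows that the coefficient of $\Delta^6$ is positive there. $\square$

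\medskip
For purely transverse scattering, the tricritical temperature near the AG point is therefore $T^*\simeq17.96\,V_2^2/\Gamma$. We can now decide when a threshold exists.

\medskip\noindent{\bf Corollary.} {\it Let $\kappa=0$ and $\lambda=\Gamma_t/\Gamma$.

(i) For each $\lambda>0$, the transition is continuous at all temperatures once $\Gamma$ is close enough to $\Delta_0/2$. For $\lambda=0$ this never happens.

(ii) Fix $0<\delta<1$ and put}
\begin{equation}
\epsilon^*=\frac{\lambda\ln(1/\lambda)}{11+\sqrt{131}}.\label{threshold}
\end{equation}
{\it For all sufficiently small $\lambda>0$, the transition is continuous at all temperatures if $\epsilon\le(1-\delta)\epsilon^*$. It is of first order at $T=0$ for every $\epsilon\ge(1+\delta)\epsilon^*$.}

\noindent{\it Proof.} We have $\Gamma_t/\mu=\lambda\ln(1/\epsilon)/\epsilon$. For fixed $\lambda>0$ this diverges as $\epsilon\to0$, so (i) follows from Theorems 1 and 2.

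For (ii), take any sequence with $\lambda\to0$. If $\epsilon\le(1-\delta)\epsilon^*$, then $\liminf\Gamma_t/\mu\ge\gamma^*/(1-\delta)$. If $\epsilon\ge(1+\delta)\epsilon^*$ and $\epsilon\to0$, then $\limsup\Gamma_t/\mu\le\gamma^*/(1+\delta)$. In both cases Theorem 2 and Lemma 2 give the claim.

Otherwise, along a subsequence, $\Gamma$ tends to a value in $[0,\Delta_0/2)$ and $\Gamma_t\to0$. At $T=0$,
\[
a=\lim_{\Omega\to\infty}\Big[\ln\frac{2\Omega}{\Delta_0}-\int_0^\Omega\frac vQ\,d\omega\Big].
\]
For $V>0$ both $a$ and $b$ are continuous in the rates, including at $\Gamma=0$, and $a$ increases strictly with $V$. So $V_2$ converges to a positive limit, and $b$ converges to the negative value in Eq.~(\ref{bneg}). $\square$

\medskip
Finally, the frontier for transverse scattering differs in shape from that of Ref.~\cite{source}, because it is reentrant. For $\Gamma_t=0$ and $\epsilon\to0$,
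\begin{equation}
V_c(0)^2\sim\mu\Gamma,\qquad\text{while}\qquad V_c(T)^2\ge[2-o(1)]\,\mu\Gamma\quad\text{at}\quad T=\frac{\Gamma\sqrt\epsilon}{\ln(1/\epsilon)}.
\end{equation}
To prove this, set $\Gamma=1$ again. Omitting the term $\omega s^4/4$ in the derivation of Eq.~(\ref{split}) gives $F/x\ge a_0+\langle V^2/(mN)\rangle$ for every $V$. At $T=0$, with $V^2=(1+\delta)\mu$ and $x\le30\epsilon$, we have $N\le m(\omega+31\epsilon)$. The bound is then at least $[\delta-o(1)]\epsilon>0$. With Eq.~(\ref{large}) and $V_c^2\ge V_2^2\sim\mu$, this proves the first relation.

At the stated temperature, $a_0=-\epsilon+o(\epsilon)$ and $\langle1/(mQ)\rangle\le\langle1/(m^2\omega)\rangle\sim\frac12\ln(1/\epsilon)$. So $a<0$ at $V^2=(2-\delta)\mu$, which proves the second relation. Warming can thus raise the critical potential by a factor of at least $\sqrt2-o(1)$.

\section{Conclusions}

We have answered the question of Ref.~\cite{source} for frozen impurities, within the self-consistent $t$-matrix theory. The first-order line survives momentum-changing scattering, and its extent is controlled by the triplet relaxation rate $\Gamma_t$. For transverse moments of any strength it persists until superconductivity itself is destroyed. For weak scatterers, any nonzero ratio $\Gamma_t/\Gamma$ removes it in a window below the AG rate, whose width for small ratios is given by Eq.~(\ref{threshold}). Near the AG point the sign of the quartic coefficient decides the order exactly, and the tricritical line is asymptotically $B(T/\mu,\Gamma_t/\mu)=1/24$. The regime $\Gamma_t\ll\Gamma$ corresponds to a thin film with weak spin-orbit scattering whose moments are pinned perpendicular to an in-plane field.

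Our constant $\epsilon_0$ is not explicit. We have not located the threshold for $\Gamma_t/\Gamma$ of order one, nor proved that the tricritical point is unique at finite $\epsilon$. A natural next step is to let the moments be polarized by the field \cite{seleznev} or have their own dynamics, and to determine what effective triplet relaxation this produces.

\end{document}
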